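\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\X{\mathbb{X}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\D{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\a{\alpha}
\def\g{\gamma}
\def\la{\lambda}

\begin{document}
\title[Best constants on rank one symmetric spaces]{Best constants and extremals for Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities on complex, quaternionic and Cayley hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal problem for Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities of arbitrary order on the non-real rank one symmetric spaces of noncompact type. For a family of operators of all real orders, containing the products of Geller operators with nonnegative shifts, we compute the best constant at a natural exponent, find all extremals and prove stability. In particular, for every $p\ge2+2/\rho$ we obtain an explicit sharp $L^p$ inequality at the bottom $\rho^2$ of the spectrum, with extremal $\cosh^{-\rho}r$. We deduce Hardy-Sobolev-Maz'ya inequalities of every order in which the Hardy constant and all Sobolev constants are optimal at the same time. For a wide class of operators and all subcritical exponents, we show that extremals exist and are radial. The proofs combine a factorization theorem in the ball model, which also covers the Cayley plane, with Kalaj's isoperimetric theorem and a second variation argument for Jacobi expansions.
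\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be a rank one symmetric space of noncompact type, with base point $o$ and real dimension $N$. We normalize the metric so that, in polar coordinates,
\[
dV=\sinh^{N-1}r\,\cosh^{q}r\,dr\,d\xi,\qquad \xi\in S^{N-1},
\]
where $q=0,1,3,7$ for $H^n_{\R}$, $H^n_{\mathbb C}$, $H^n_{\mathbb Q}$ and the Cayley plane $H^2_{\mathbb O}$. Put
\[
\rho=\frac{N-1+q}{2},\qquad \beta=\frac{q-1}{2},\qquad \D=\sqrt{-\Delta_\X-\rho^2}.
\]
The spectrum of $\D$ is $[0,\infty)$. A Poincar\'e-Sobolev inequality bounds $\|u\|_p^2$ by the quadratic form of a function of $\D$. Written in the ball or in the Siegel domain, it becomes a Hardy-Sobolev-Maz'ya inequality. This paper is concerned with the best constants and the cases of equality.

\subsection{The case $\X=H^n_\R$}
Here reflections and conformal flatness are available, and much is known. Benguria, Frank and Loss \cite{BFL} found the best constant in the critical inequality in dimension three. Mancini and Sandeep \cite{MS} classified the second order extremals. Beckner \cite{Be} obtained sharp inequalities by relating hyperbolic space to a Euclidean space of higher dimension, where Lieb's theorem \cite{Lieb} applies. The higher order inequalities are due to Lu and Yang \cite{LY1}, and the existence and symmetry of their extremals to Lu and Tao \cite{LT}.

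\subsection{The cases $\X=H^n_{\mathbb C}$, $H^n_{\mathbb Q}$ and $H^2_{\mathbb O}$}
From now on $\X$ is one of these spaces, with $n\ge2$. The following inequality was proved by Lu and Yang \cite{LY2} in the complex case and by Flynn, Lu and Yang \cite[Theorem 1.3]{FLY} in the other two cases; see also \cite{BP}.

\begin{theoremalph}\label{A}
Let $0<\theta<3$, $\theta'>0$, $\zeta>0$ and $2<p<\infty$, with $\frac12-\frac1p\le\frac{\theta+\theta'}{2N}$. Then
\[
\|u\|_p\le C\|(\D^2+\zeta^2)^{\theta'/4}\D^{\theta/2}u\|_2,\qquad u\in C_0^\infty(\X).
\]
\end{theoremalph}

The same papers factorize the operators $\prod_{j=1}^k(\D^2+(a-k+2j-2)^2)$ in terms of Geller operators, and derive Hardy-Sobolev-Maz'ya inequalities with the optimal Hardy constant. They do not determine the Sobolev constants or the extremals. The factorization in the ball model of $H^2_{\mathbb O}$ is left open in \cite{FLY}.

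Some best constants can be read off from the sharp inequalities of Frank and Lieb \cite{FL} and of Christ, Liu and Zhang \cite{CLZ} on a larger Heisenberg group. J.~Li \cite{Li} does this for second order Geller operators on $H^n_{\mathbb C}$. Such a lifting requires integer parameters, and it does not exist for the Cayley plane. We use instead the following theorem, from a recent preprint of Kalaj \cite[Theorem 1.1]{Ka}.

\begin{theoremalph}\label{B}
A set of finite positive volume in $\X$ has perimeter at least that of a geodesic ball of the same volume.
\end{theoremalph}

\subsection{Our Main Results}
Functions are real valued. For $\a\ge0$ and $\g>0$ define
\[
m_{\a,\g}(\la)=\frac{|\Gamma(\g+\frac{\a+i\la}{2})|^2}{|\Gamma(\frac{\a+i\la}{2})|^2},\qquad P_{\a,\g}=m_{\a,\g}(\D).
\]
This operator has order $2\g$. For integers $k$,
\[
P_{\a,k}=4^{-k}\prod_{j=1}^k\big(\D^2+(\a+2j-2)^2\big),
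\]
which is the operator of \cite{LY2,FLY} with $a=\a+k$. At the bottom of the spectrum, that is, for $\a=0$, we have $m_{0,\g}(\la)\asymp\la^2(1+\la^2)^{\g-1}$. Set
\begin{equation}\label{par}
s=\frac{\rho+\a}{2},\qquad s'=s-\beta>0,\qquad p_{\a,\g}=2+\frac{\g}{s},\qquad U=\cosh^{-2s}r .
\end{equation}
For a symbol $m$, let $\cH_m$ be the completion of $C_0^\infty(\X)$ in the norm $\|u\|_m=\|m(\D)^{1/2}u\|_2$. For $m=m_{\a,\g}$ we write $\cH_{\a,\g}$ and $\|u\|_{\a,\g}$. Our main result is the following.

\begin{theorem}\label{main}
Let $\a\ge0$, $\g>0$, $\a+\g\ge1$ and $p=p_{\a,\g}$. For all $u\in\cH_{\a,\g}$,
\begin{equation}\label{sharp}
\|u\|_{\a,\g}^2\ge S_{\a,\g}\|u\|_p^2,
\end{equation}
where
\[
S_{\a,\g}=\frac{\Gamma(s+\g)\Gamma(s'+\g)}{\Gamma(s)\Gamma(s')}\left(\frac{\pi^{N/2}\,\Gamma(\a+\g)}{\Gamma(\frac N2+\a+\g)}\right)^{\frac{\g}{\rho+\a+\g}}.
\]
Equality holds if and only if $u$ belongs to
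\[
\cM_\a=\{c\cosh^{-\rho-\a}d_\X(\cdot,y):c\in\R,\ y\in\X\}.
\]
Moreover, there is $c_0=c_0(\X,\a,\g)>0$ such that
\begin{equation}\label{stab}
\|u\|_{\a,\g}^2-S_{\a,\g}\|u\|_p^2\ge c_0\inf_{w\in\cM_\a}\|u-w\|_{\a,\g}^2 .
\end{equation}
\end{theorem}

For example, $\a=0$ and $\g=1$ give on the Cayley plane
\[
\int_{H^2_{\mathbb O}}\big(|\nabla u|^2-121u^2\big)dV\ge55\Big(\frac{\pi^8}{8!}\Big)^{1/12}\|u\|^2_{24/11},
\]
with equality for $\cosh^{-11}r$. The lifting described above gives \eqref{sharp} on $H^n_{\mathbb C}$ when $\a+\g$ is an integer, and on $H^n_{\mathbb Q}$ when it is an even integer. To our knowledge the other cases are new.

The extremals do not depend on $\g$. This leads to sharp Hardy-Sobolev-Maz'ya inequalities of every order.

\begin{theorem}\label{HSM}
Let $a_j\ge2(j-1)$ for $1\le j\le k$. Define $c_1,\dots,c_k$ by the polynomial identity
\[
\prod_{j=1}^k(\la^2+a_j^2)=\prod_{j=1}^ka_j^2+\sum_{i=1}^kc_i\,m_{0,i}(\la).
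\]
Then $c_i\ge0$, $c_k=4^k$, and for $u\in C_0^\infty(\X)$,
\begin{equation}\label{hsm}
\int_\X u\prod_{j=1}^k(\D^2+a_j^2)u\,dV-\prod_{j=1}^ka_j^2\int_\X u^2dV\ge\sum_{i=1}^kc_iS_{0,i}\|u\|^2_{2+2i/\rho}.
\end{equation}
The inequality extends to $\cH_{0,k}$, where equality holds exactly on $\cM_0$. None of its constants can be increased.
\end{theorem}

The choice $a_j=a-k+2j-2$ with $a\ge k$ gives the operators of \cite{LY2,FLY}. The choice $a_j=\rho$ gives $(-\Delta_\X)^k$, for $k\le1+\rho/2$.

For general operators and exponents we reduce the extremal problem to one variable. Call $m$ \emph{admissible of order $2\g$} if
\begin{itemize}
\item $m(\la)\asymp\la^\theta$ on $(0,1]$ for some $0\le\theta<3$, and $m(\la)\asymp\la^{2\g}$ on $[1,\infty)$;
\item $1/m(\la)=\int_0^\infty e^{-t\la^2}d\eta(t)$ for a positive measure $\eta$.
\end{itemize}
The symbols $m_{\a,\g}$ and $(\la^2+\zeta^2)^{\theta'/2}\la^\theta$ are admissible. So is $\prod_j(\la^2+a_j^2)-\kappa$, if $0\le\kappa\le\prod_ja_j^2$ and at most one $a_j$ vanishes.

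\begin{theorem}\label{sym}
Let $m$ be admissible of order $2\g$, let $2<p<\infty$ satisfy $\frac12-\frac1p\le\frac\g N$, and put $S=\inf\|u\|_m^2/\|u\|_p^2$.
\begin{enumerate}
\item Every minimizer is, up to sign and an isometry, nonnegative, radial and nonincreasing.
\item If $\frac12-\frac1p<\frac\g N$, every minimizing sequence with $\|u_n\|_p=1$ is precompact in $\cH_m$ modulo isometries. In particular, minimizers exist.
\end{enumerate}
\end{theorem}

Finally we state the factorization theorem behind these results. The ball model is the unit ball $\B\subset\R^N$ with coordinate $z=\xi\tanh r$. Thus $U=(1-|z|^2)^s$. Let $\Delta_0$ be the Euclidean Laplacian, let $\cE=z\cdot\nabla_z$, and let $\Delta_F$ be the Laplacian along the fibers $S^q$ of the Hopf fibration of $S^{N-1}$. Define $\Lambda=\sqrt{\beta^2-\Delta_F}$ and the Geller operator
\[
\Delta_a'=\tfrac14\Big[\Delta_0-\big(\cE+\tfrac N2+a-1\big)^2+\Lambda^2\Big].
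\]

\begin{theorem}\label{fact}
\begin{enumerate}
\item Let $\a\ge0$, $\g>0$ and $d\omega=(1-|z|^2)^{\a+\g-1}dz$. There is an orthogonal decomposition $L^2(\B,\omega)=\bigoplus_{J\ge J'\ge0}\cV_{J,J'}$ into finite dimensional spaces of polynomials, depending only on $\a+\g$, such that
\[
P_{\a,\g}\big[(1-|z|^2)^sf\big]=\mu_{J,J'}(1-|z|^2)^{s+\g}f,\qquad f\in\cV_{J,J'},
\]
where
\[
\mu_{J,J'}=\frac{\Gamma(s+\g+J)\,\Gamma(s'+\g+J')}{\Gamma(s+J)\,\Gamma(s'+J')}.
\]
The space $\cH_{\a,\g}$ consists of the functions $Uf$, $f=\sum f_{J,J'}$, for which
\begin{equation}\label{norm}
\|Uf\|^2_{\a,\g}=\sum\mu_{J,J'}\|f_{J,J'}\|^2_{L^2(\omega)}<\infty .
\end{equation}
\item For $a\in\R$, $k\in\mathbb N$ and $f\in C^\infty(\B)$,
\begin{multline*}
4^k(1-|z|^2)^{\frac{\rho+a+k}2}\prod_{j=1}^k\Big[\Delta'_a+\frac{(k+1-2j)^2}{4}-\frac{k+1-2j}{2}\Lambda\Big]f\\
=\prod_{j=1}^k\big[\Delta_\X+\rho^2-(a-k+2j-2)^2\big]\Big[(1-|z|^2)^{\frac{\rho+a-k}2}f\Big].
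\end{multline*}
\end{enumerate}
\end{theorem}

For $q=1$ and $q=3$, part (2) is the factorization of \cite{LY2,FLY}, in a different notation. For $q=7$ it settles the case left open there. Together with Theorem \ref{main} it gives at once the following.

\begin{corollary}
Let $a\ge k$, $p=2+\frac{2k}{\rho+a-k}$ and $d\omega=(1-|z|^2)^{a-1}dz$. For $f\in C_0^\infty(\B)$,
\[
\int_\B f\prod_{j=1}^k\Big[-\Delta'_a-\frac{(k+1-2j)^2}{4}+\frac{k+1-2j}{2}\Lambda\Big]f\,d\omega\ge S_{a-k,k}\Big(\int_\B|f|^pd\omega\Big)^{2/p}.
\]
The constant is optimal, and it is attained in the completion by $f=1$.
\end{corollary}

We comment on the method and its limits. The passage from Theorem \ref{B} to Theorem \ref{sym}(1) follows the comparison technique of Talenti \cite{Ta} and Bandle \cite{Ba}. The main step is to identify the radial minimizer. Following Hersch \cite{He} and Frank and Lieb \cite{FL}, we test the second variation with coordinate functions. On a sphere their squares add up to one, which is essential in \cite{FL}. In the ball they do not. We make up for this with the Jacobi fields that come from translations. The second variation then becomes a tridiagonal form in Jacobi coefficients, and this form has a sign.

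The explicit constant is found at one exponent for each operator, and that exponent is subcritical. For other exponents we prove existence and symmetry as in Theorem \ref{sym}, but not uniqueness. Spaces of higher rank are not treated.

The paper is arranged as follows. Section 2 collects facts on the ball model, the Jacobi transform and the energy spaces. Theorem \ref{fact} is proved in Section 3. Section 4 contains the rearrangement estimates, and Section 5 the proof of Theorem \ref{sym}. Theorems \ref{main} and \ref{HSM} are proved in Section 6.

\section{Preliminaries}

\subsection{The ball model}
We write $x=|z|^2$, so that $1-x=\cosh^{-2}r$ and $dV=(1-x)^{-\rho-1}dz$. The metric of a geodesic sphere is $\sinh^2r$ times the round metric, with the Hopf fibers stretched by $\cosh r$. If $\Delta_S$ is the round Laplacian, then
\begin{equation}\label{lap}
\begin{aligned}
\Delta_\X&=\partial_r^2+\big((N-1)\coth r+q\tanh r\big)\partial_r+\frac{\Delta_S}{\sinh^2r}-\frac{\Delta_F}{\cosh^2r}\\
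&=(1-x)\big[\Delta_0-\cE^2+2\beta\cE-\Delta_F\big].
\end{aligned}
\end{equation}
The Hopf fibers are totally geodesic, so $\Delta_S$ and $\Delta_F$ commute \cite{BB}. Let $\cY_{\ell,\ell'}$ be the space of homogeneous harmonic polynomials of degree $\ell$ on which $-\Delta_F=\ell'(\ell'+q-1)$. Restriction to a fiber shows that only $\ell'=\ell,\ell-2,\dots\ge0$ occur. On $\cY_{\ell,\ell'}$ we have $\Lambda=\ell'+\beta$. The space $\cY_{1,1}$ consists of the linear functions. Every polynomial on $\R^N$ is a sum of terms $(1-x)^jh$ with $h\in\cY_{\ell,\ell'}$.

\subsection{The Jacobi transform}
Let $b_1\ge b_2\ge0$ and $\varrho=b_1+b_2+1$. The Jacobi transform is
\[
\hat g(\la)=\int_0^\infty g(r)\,{}_2F_1\Big(\frac{\varrho+i\la}2,\frac{\varrho-i\la}2;b_1+1;-\sinh^2r\Big)\sinh^{2b_1+1}r\cosh^{2b_2+1}r\,dr .
\]
It is unitary onto $L^2$ of a Plancherel density on $(0,\infty)$. This density is $O(\la^2)$ at $0$ and grows polynomially. The transform turns
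\[
-\partial_r^2-\big((2b_1+1)\coth r+(2b_2+1)\tanh r\big)\partial_r-\varrho^2
\]
into multiplication by $\la^2$; see \cite{Ko}. By \cite[7.512.10]{GR}, for $t>\varrho/2$,
\begin{equation}\label{cosh}
(\cosh^{-2t}r)^{\wedge}(\la)=\frac{\Gamma(b_1+1)}{2}\,\frac{|\Gamma(t-\frac\varrho2+\frac{i\la}2)|^2}{\Gamma(t)\,\Gamma(t-b_2)} .
\end{equation}
Fix $h\in\cY_{\ell,\ell'}$. By \eqref{lap}, on functions of the form
\begin{equation}\label{sector}
g(r)\sinh^\ell r\,\cosh^{\ell'}r\;h(\xi)
\end{equation}
the operator $\D^2$ acts on $g$ as the Jacobi operator above, with
\[
b_1=\tfrac N2-1+\ell,\qquad b_2=\beta+\ell',\qquad \varrho=\rho+\ell+\ell' .
\]
Hence $m(\D)$ acts on \eqref{sector} by multiplying $\hat g$ by $m$.

\subsection{Admissible symbols and energy spaces}
By Bernstein's theorem, the second condition for admissibility says that $1/m$ is a completely monotone function of $\la^2$. This property is preserved by sums, products and pointwise limits. The product formula for $\Gamma$ shows that $1/m_{\a,\g}$ is a limit of positive multiples of
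\[
\prod_{j=0}^{n}\frac{\la^2+(\a+2\g+2j)^2}{\la^2+(\a+2j)^2},
\]
and each factor is completely monotone. For $\prod_j(\la^2+a_j^2)-\kappa$ one expands the reciprocal in powers of $\kappa$. So the examples in the introduction are admissible. Since $1/m\to0$ at infinity, $\eta$ has no atom at $0$.

Let $H_t=e^{-t\D^2}=e^{t\rho^2}e^{t\Delta_\X}$, and let $p'$ be the exponent dual to $p$.

\begin{lemma}\label{emb}
Let $m$ be admissible of order $2\g$, and let $2<p<\infty$, $\frac12-\frac1p\le\frac\g N$.
\begin{enumerate}
\item $\cH_m$ embeds continuously and injectively in $L^p(\X)$.
\item If $\frac12-\frac1p<\frac\g N$, then $\|u-H_tu\|_p\le\epsilon(t)\|u\|_m$, where $\epsilon(t)\to0$ as $t\to0$. The embedding in $L^p_{\rm loc}$ is compact.
\item For $F\in L^{p'}(\X)$,
\begin{equation}\label{dual}
\|F\|_*^2:=\sup_{\|v\|_m=1}\Big(\int_\X Fv\,dV\Big)^2=\int_0^\infty\|H_{t/2}F\|_2^2\,d\eta(t).
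\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Split $u$ into its spectral parts $\D\le1$ and $\D>1$. Apply Theorem \ref{A} to the first part with its parameter $\theta$ close to $3$ and $\theta'$ large, and to the second with $\theta+\theta'=2\g$. This gives $\|u\|_p\le C\|u\|_m$.

Next, $\sup_\la(1-e^{-t\la^2})^2/m(\la)$ is finite and tends to $0$ with $t$. So $1-H_t$ maps $\cH_m$ injectively into $L^2$, with norm tending to $0$. It is also bounded on $L^p$. If an element of $\cH_m$ has zero image in $L^p$, then $1-H_t$ annihilates it, so it is zero. This proves (1).

Interpolating between the $L^2$ bound and (1) at a larger exponent gives the estimate in (2). Compactness follows because $H_t:L^p\to L^p_{\rm loc}$ is compact.

For $F\in C_0^\infty$, both sides of \eqref{dual} equal $\|m(\D)^{-1/2}F\|_2^2$. The general case follows by density, since $H_t:L^{p'}\to L^2$ is bounded.
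\end{proof}

As $2\rho\ge N$, the exponent $p=p_{\a,\g}$ satisfies $\frac12-\frac1p=\frac{\g}{2(\rho+\a+\g)}<\frac\g N$. Thus it is always subcritical.

\section{Factorization Theorems in the Ball Model: proof of Theorem \ref{fact}}

\subsection{Operators of real order}
Put $p=p_{\a,\g}$. Then $U^{p-1}=(1-x)^{s+\g}$ and $U^pdV=d\omega$. Fix $h\in\cY_{\ell,\ell'}$, and for $j\ge0$ set
\[
J=j+\frac{\ell+\ell'}2,\qquad J'=j+\frac{\ell-\ell'}2 .
\]
The function $U(1-x)^jh(z)$ has the form \eqref{sector} with $g=\cosh^{-2(s+J)}r$. Suppose first that $\a>0$. By \eqref{cosh}, up to a factor independent of $j$ and $\a$, the transform of $g$ is
\begin{equation}\label{t1}
\frac{|\Gamma(j+\frac{\a+i\la}2)|^2}{\Gamma(s+J)\Gamma(s'+J')}.
\end{equation}
With the same factor omitted, $U^{p-1}(1-x)^jh(z)$ has the transform
\begin{equation}\label{t2}
\frac{|\Gamma(j+\g+\frac{\a+i\la}2)|^2}{\Gamma(s+\g+J)\Gamma(s'+\g+J')}.
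\end{equation}
Using Pochhammer symbols, we have
\[
m_{\a,\g}(\la)\,\big|\Gamma\big(j+\tfrac{\a+i\la}2\big)\big|^2=\big|\Gamma\big(\g+\tfrac{\a+i\la}2\big)\big|^2\,\big|\big(\tfrac{\a+i\la}2\big)_j\big|^2 .
\]
The last factor is a monic polynomial of degree $j$ in $\la^2/4$. Expand it in the monic polynomials $|(\g+\frac{\a+i\la}2)_l|^2$, $0\le l\le j$, and compare with \eqref{t2}. We find a linear map $\cA$ on polynomials such that $Uf\in\cH_{\a,\g}$,
\begin{equation}\label{weak}
\langle Uf,v\rangle_{\a,\g}=\int_\X U^{p-1}(\cA f)\,v\,dV\qquad(v\in\cH_{\a,\g}),
\end{equation}
and
\begin{equation}\label{tri}
\cA\big[(1-x)^jh\big]=\mu_{J,J'}(1-x)^jh+\sum_{l<j}c_{jl}(1-x)^lh .
\end{equation}

If $\a=0$, then $Uf$ need not be in $L^2$. Consider $Uf\cosh^{-\epsilon}r$ and let $\epsilon\to0$. The transforms are given by \eqref{t1} with $\a=\epsilon$. Uniformly in $\epsilon$, they are $O(\la^{-2})$ at $0$ and decay exponentially at infinity. Both $m_{0,\g}$ and the Plancherel density are $O(\la^2)$ at $0$. By dominated convergence the functions converge in $\cH_{0,\g}$. They also converge in $L^p$ to $Uf$. Hence $Uf\in\cH_{0,\g}$, with transform \eqref{t1} at $\a=0$. The same computation now gives \eqref{weak} and \eqref{tri}.

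By \eqref{weak}, $\cA$ is symmetric in $L^2(\omega)$. Let $e_j^{(\ell)}$ be the orthogonal polynomials on $(0,1)$ for the weight $x^{N/2+\ell-1}(1-x)^{\a+\g-1}$. Symmetry and \eqref{tri} imply that $e_j^{(\ell)}(x)h(z)$ is an eigenfunction of $\cA$ with eigenvalue $\mu_{J,J'}$. Define $\cV_{J,J'}$ as the span of these functions over all $j,\ell,\ell',h$ that give the pair $(J,J')$. These spaces are orthogonal, and together they span all polynomials. So \eqref{norm} holds for polynomials $f$.

It remains to show that the functions $Uf$ are dense. Let $v\in\cH_{\a,\g}$ be orthogonal to all of them. By Lemma \ref{emb}, $v/U\in L^p(\omega)\subset L^2(\omega)$. By \eqref{weak}, $v/U$ is orthogonal to all polynomials. Thus $v=0$, and part (1) is proved.

We record for later use that $\cV_{0,0}$ consists of the constants and $\cV_{1,0}$ of the linear functions. Also, $\mu_{J,J'}$ is strictly increasing in each index, and
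\begin{equation}\label{mu10}
\mu_{1,0}=(p-1)\mu_{0,0}.
\end{equation}

\subsection{Operators of integer order}
From \eqref{lap} and the product rule,
\[
(1-x)^{-s-1}(\Delta_\X+\rho^2-\a^2)(1-x)^s=\Delta_0-\big(\cE+\tfrac N2+\a\big)^2+\Lambda^2 .
\]
Let $a>k$ and $\a=a-k$. The last identity, with $a-1$ in place of $\a$, shows that $-\Delta'_a$ is the operator $\cA$ for the parameters $(a-1,1)$. The parameters $(a-1,1)$ and $(\a,k)$ have the same sum, and hence the same spaces $\cV_{J,J'}$. Put
\[
y=s+J+\tfrac{k-1}2,\qquad y'=s'+J'+\tfrac{k-1}2 .
\]
On $\cV_{J,J'}$ we have $-\Delta'_a=yy'$ and $\Lambda=y-y'$. With $n_j=\frac{k+1-2j}2$, the eigenvalue for the parameters $(\a,k)$ is
\[
(s+J)_k(s'+J')_k=\prod_{j=1}^k(y-n_j)(y'+n_j)=\prod_{j=1}^k\big(yy'-n_j^2+n_j(y-y')\big).
\]
This proves part (2) for polynomials $f$ and $a>k$. Pairing $n_j$ with $-n_j$ shows that only $\Lambda^2$ occurs in the product. So, after division by $(1-x)^{(\rho+a+k)/2}$, both sides are differential operators on $\B\setminus\{0\}$ whose coefficients are polynomials in $a$. Therefore the identity holds for all smooth $f$ and all real $a$. \qed

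\section{Rearrangement Estimates}

For a set $E$ of finite volume, $E^*$ is the ball about $o$ of the same volume. For a function $f$, $f^*$ is the radial nonincreasing function equimeasurable with $|f|$. Let $B(a)$ be the ball about $o$ of volume $a$, and $I(a)$ its perimeter. By the coarea formula, Theorem \ref{B} gives the P\'olya-Szeg\H{o} inequality
\begin{equation}\label{PS}
\|\nabla v^*\|_2\le\|\nabla v\|_2,\qquad v\in H^1(\X).
\end{equation}
For $f,g\ge0$ with $g$ radial, write $f\prec g$ if $\int_Ef\,dV\le\int_{E^*}g\,dV$ for all sets $E$ of finite volume. The next lemma is the classical concentration comparison \cite{Ta,Ba}.

\begin{lemma}\label{res}
Let $0\le f,g\in L^1\cap L^2$, $f\prec g$ and $\tau>0$. Put $v=(1-\tau\Delta_\X)^{-1}f$ and $w=(1-\tau\Delta_\X)^{-1}g$. Then $v\prec w$.
\end{lemma}

\begin{proof}
Let $V(a)$, $W(a)$, $G(a)$ be the integrals of $v^*$, $w$, $g$ over $B(a)$. Then $W-\tau I^2W''=G$. The resolvent is positive and contracts $L^1$ and $L^\infty$, so $V\le G$. By \eqref{PS}, $V'$ is locally absolutely continuous on $(0,\infty)$.

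For $0<a_1<a_2$, put $\chi(t)=\min\{(t-V'(a_2))_+,V'(a_1)-V'(a_2)\}$. Using \eqref{PS}, the equation for $v$ and $f\prec g$, we get
\begin{align*}
\tau\int_{a_1}^{a_2}I^2(V'')^2da&\le\tau\int_\X|\nabla\chi(v)|^2dV=\int_\X(f-v)\chi(v)\,dV\\
&\le\int_\X(g-v^*)\chi(v^*)\,dV=\int_{a_1}^{a_2}(G-V)(-V'')\,da .
\end{align*}
Hence $V-\tau I^2V''\le G$ at almost every point where $V''\ne0$. Where $V''=0$ this inequality reads $V\le G$, so it holds almost everywhere. It follows that $V-W$ is convex wherever it is positive. Since $V-W$ is bounded and vanishes at $0$, we conclude that $V\le W$.
\end{proof}

\begin{lemma}\label{heat}
Let $0\le F\in L^{p'}(\X)$ with $1<p'<2$. Then, for all $t>0$,
\[
\|e^{t\Delta_\X}F\|_2\le\|e^{t\Delta_\X}F^*\|_2 .
\]
If equality holds for one $t>0$, then $F$ is the composition of $F^*$ with an isometry.
\end{lemma}

\begin{proof}
We may assume $F\ne0$. Put $v=e^{t\Delta_\X}F$ and $w=e^{t\Delta_\X}F^*$. For $F\in L^1\cap L^2$, iterate Lemma \ref{res} and use $e^{t\Delta_\X}=\lim(1-\frac tn\Delta_\X)^{-n}$ to get $v\prec w$. The same holds for general $F$ by monotone convergence. Applied to $F^*$ this gives $w\prec w$, so $w=w^*$. By the layer cake formula,
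\[
\|v\|_2^2\le\int_\X v^*w\,dV\le\|v\|_2\|w\|_2 .
\]
This proves the inequality.

Suppose equality holds at $t$. Then $v^*=w$. The difference of the squared norms has a minimum at $t$, so differentiating in $t$ gives $\|\nabla v\|_2=\|\nabla w\|_2$. We finish with a simple case of the Brothers-Ziemer argument \cite{BZ}.

The functions $v,w$ are positive, real analytic and tend to $0$ at infinity. Regard $w$ as a function of $r$. It is strictly decreasing, and the zeros of $w'$ are isolated. For almost every $c\in(0,\max v)$, put $r=w^{-1}(c)$ and $I=I(|\{v>c\}|)$. Equimeasurability gives $\int_{\{v=c\}}|\nabla v|^{-1}=I/|w'(r)|$. By the Cauchy-Schwarz inequality and Theorem \ref{B},
\[
\int_{\{v=c\}}|\nabla v|\ge I\,|w'(r)| ,
\]
and equality forces $|\nabla v|=|w'(r)|$ on $\{v=c\}$. Integration in $c$ shows that equality holds for almost every $c$. By continuity, $|\nabla v|=|w'|\circ w^{-1}\circ v$ everywhere.

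So the continuous function $w^{-1}\circ v$ has gradient of length one away from a discrete set of levels. It is therefore $1$-Lipschitz. If $y$ is a maximum point of $v$, this gives $v\ge w(d_\X(\cdot,y))$. The two sides have the same $L^2$ norm, so they are equal. The heat operator is injective and commutes with isometries, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{sym}}

(1) Let $u$ be a minimizer and $F=|u|^{p-2}u$. By duality, $\|F_1\|_*^2\le S^{-1}\|F_1\|_{p'}^2$ for all $F_1\in L^{p'}$. Testing \eqref{dual} with $u/\|u\|_m$ shows that equality holds for $F_1=F$. On the other hand, Lemma \ref{heat} gives
\[
\|H_{t/2}F\|_2\le\|H_{t/2}|F|\|_2\le\|H_{t/2}F^*\|_2 ,
\]
and $\|F^*\|_{p'}=\|F\|_{p'}$. By \eqref{dual}, both inequalities are equalities for $\eta$-almost every $t$, hence for some $t>0$. The heat kernel is strictly positive, so the first equality shows that $F$ has constant sign. The second shows that $|F|$ is a translate of $F^*$. The same then holds for $u$.

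(2) Let $u_n$ be minimizing, with $\|u_n\|_p=1$. By Lemma \ref{emb}(2) there is $t>0$ with $\|H_tu_n\|_p\ge\frac12$ for all $n$. The functions $H_tu_n$ are bounded in $L^{p_1}$ for $2<p_1<p$. Hence $\|H_tu_n\|_\infty\ge2c$ for some $c>0$. After applying isometries, $|H_tu_n(o)|\ge c$.

The heat kernel lies in $L^{p'}$, so a subsequence converges weakly in $\cH_m$ to some $u\ne0$. By Lemma \ref{emb}(2) we may assume that it also converges almost everywhere. The Brezis-Lieb lemma gives
\[
S=\|u\|_m^2+\lim\|u_n-u\|_m^2\ge S\Big(\|u\|_p^2+\big(1-\|u\|_p^p\big)^{2/p}\Big).
\]
Since $p>2$ and $u\neq0$, this forces $\|u\|_p=1$ and $\|u_n-u\|_m\to0$. \qed

\section{Proofs of Theorems \ref{main} and \ref{HSM}}

Fix $\a,\g$ as in Theorem \ref{main}. We write $p$, $\cH$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without the indices $\a,\g$. By Theorem \ref{sym} a minimizer exists, and every minimizer can be moved and scaled so that it is radial, nonnegative and satisfies
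\begin{equation}\label{EL}
\langle u,v\rangle=\int_\X u^{p-1}v\,dV,\qquad v\in\cH .
\end{equation}
Fix such a minimizer $u$ and define
\[
Q(v,w)=\langle v,w\rangle-(p-1)\int_\X u^{p-2}vw\,dV .
\]
The second variation of the quotient gives
\begin{equation}\label{second}
Q(v,v)\ge0\qquad\text{whenever }\int_\X u^{p-1}v\,dV=0 .
\end{equation}
Write $u=Uf(x)$. We shall prove that $f$ is constant.

\subsection{The Jacobi field}
Let $Z$ be the Killing field generating the translation along the $z_1$-axis. Its radial component is constant along each ray from $o$, and equals $\xi_1$. Hence, in the sense of distributions,
\begin{equation}\label{Zu}
Zu=2Uz_1(g-sf),\qquad g:=(1-x)f'(x).
\end{equation}

\begin{lemma}\label{jac}
$Zu\in\cH$, and $Q(Zu,v)=0$ for all $v\in\cH$.
\end{lemma}

\begin{proof}
Let $u_t=u\circ\exp(tZ)$ and $\delta_t=u_t-u$. Subtracting the equations \eqref{EL} for $u_t$ and $u$ gives
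\begin{equation}\label{diff}
\langle\delta_t,v\rangle=\int_\X V_t\delta_tv\,dV,\qquad V_t=(p-1)\int_0^1(u+\tau\delta_t)^{p-2}d\tau .
\end{equation}
As $t\to0$, $V_t\to(p-1)u^{p-2}$ in $L^{p/(p-2)}$, and $\delta_t/t\to Zu$ in distributions.

Suppose that $\|\delta_t\|/|t|\to\infty$ along a sequence. Then $v_t=\delta_t/\|\delta_t\|$ tends to $0$ in distributions. By Lemma \ref{emb} it is bounded in $L^p$ and tends to $0$ in $L^p_{\rm loc}$. Now \eqref{diff} gives $1=\int V_tv_t^2\,dV\to0$, a contradiction. So $\delta_t/t$ is bounded in $\cH$ and converges weakly to $Zu$. Divide \eqref{diff} by $t$ and pass to the limit.
\end{proof}

\subsection{Jacobi coefficients}
Put
\[
A=\frac N2,\qquad B=\a+\g,\qquad d=A+B=s+s'+\g .
\]
The image of $\omega$ under $z\mapsto x$ is a measure $d\varpi=C\,x^{A-1}(1-x)^{B-1}dx$. Let $e_j$ and $\tilde e_j$ be the orthonormal polynomials for $d\varpi$ and $x\,d\varpi$, with positive leading coefficients. By orthogonality,
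\begin{equation}\label{conn}
e_j=\sigma_j\tilde e_j+\tau_j\tilde e_{j-1},\qquad x\tilde e_j=\sigma_je_j+\tau_{j+1}e_{j+1},
\end{equation}
with $\tau_0=0$. The monic Jacobi polynomial of degree $j$ has squared norm
\[
C\,\frac{j!\,\Gamma(j+A)\Gamma(j+B)\Gamma(j+d-1)}{\Gamma(2j+d-1)\Gamma(2j+d)}
\]
in $L^2(\varpi)$. Comparing leading coefficients in \eqref{conn} therefore gives
\begin{equation}\label{st}
\sigma_j^2=\frac{(j+A)(j+d-1)}{(2j+d-1)(2j+d)},\qquad \tau_j^2=\frac{j(j+B-1)}{(2j+d-2)(2j+d-1)} .
\end{equation}

We have $e_j(x)\in\cV_{j,j}$ and $z_1\tilde e_j(x)\in\cV_{j+1,j}$. Write $\mu_j=\mu_{j,j}$ and $\nu_j=\mu_{j+1,j}$. Then
\begin{equation}\label{gaps}
\mu_{j+1}-\nu_j=\frac{\g\nu_j}{s'+j}=:\delta_j^+,\qquad \nu_j-\mu_j=\frac{\g\nu_j}{s+\g+j}=:\delta_j^- .
\end{equation}
Since $s'\le s$, we have $\delta_j^+>\delta_j^-$.

Let $f=\sum f_je_j$. By \eqref{norm}, $\sum\mu_jf_j^2<\infty$. By \eqref{EL}, $\int f^{p-1}e_j\,d\varpi=\mu_jf_j$. So, by \eqref{conn},
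\begin{equation}\label{coef}
\begin{aligned}
\int f\,\tilde e_j\,x\,d\varpi&=\sigma_jf_j+\tau_{j+1}f_{j+1},\\
\int f^{p-1}\tilde e_j\,x\,d\varpi&=\sigma_j\mu_jf_j+\tau_{j+1}\mu_{j+1}f_{j+1}.
\end{aligned}
\end{equation}
As $\nu_j\le\mu_{j+1}\le C'\mu_j$, the first line and \eqref{norm} show that $Uz_1f\in\cH$. By \eqref{Zu} and Lemma \ref{jac}, also $Uz_1g\in\cH$.

Next we compute the coefficients of $g$. The function $f$ is locally absolutely continuous on $(0,1)$ and lies in $L^1(\varpi)$. Thus $x^A(1-x)^Bf$ tends to $0$ along some sequence at each endpoint. Integration by parts gives
\[
\int g\,\tilde e_j\,x\,d\varpi=\int f\psi_j\,d\varpi,\qquad \psi_j=-x(1-x)\tilde e_j'-(A-d\cdot x)\tilde e_j .
\]
The same formula holds with any polynomial in place of $f$. It shows that $\psi_j$ is orthogonal to polynomials of degree less than $j$, and that $\int e_j\psi_j\,d\varpi=-j\sigma_j$. The leading term of $\psi_j$ is that of $(j+d)x\tilde e_j$. Hence $\psi_j=(j+d)\tau_{j+1}e_{j+1}-j\sigma_je_j$, and
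\begin{equation}\label{XY}
\int g\,\tilde e_j\,x\,d\varpi=X_j-Y_j,\qquad X_j=(j+d)\tau_{j+1}f_{j+1},\quad Y_j=j\sigma_jf_j .
\end{equation}

\subsection{The sign of the second variation}
The function $v=Uz_1g$ is odd in $z_1$, so $Q(v,v)\ge0$ by \eqref{second}. By \eqref{Zu} and Lemma \ref{jac},
\[
Q(v,v)=s\,Q(Uz_1f,v).
\]
Expand $v$ in the functions $Uz_1\tilde e_j$. The series converges in $\cH$, hence in $L^p$. The mean of $z_1^2$ on the sphere $|z|^2=x$ is $x/N$, and $s(p-1)=s+\g$. So \eqref{norm}, \eqref{coef} and \eqref{XY} give
\begin{multline*}
N\,Q(v,v)=\sum_{j\ge0}(X_j-Y_j)\Big[\big(s\nu_j-(s+\g)\mu_j\big)\sigma_jf_j\\+\big(s\nu_j-(s+\g)\mu_{j+1}\big)\tau_{j+1}f_{j+1}\Big].
\end{multline*}
From \eqref{gaps},
\[
s\nu_j-(s+\g)\mu_j=-j\delta_j^-,\qquad s\nu_j-(s+\g)\mu_{j+1}=-(j+d)\delta_j^+ .
\]
Therefore
\begin{equation}\label{key}
-N\,Q(v,v)=\sum_{j\ge0}(X_j-Y_j)(\delta_j^+X_j+\delta_j^-Y_j).
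\end{equation}
Since $\delta_j^++\delta_j^-=\mu_{j+1}-\mu_j$, twice the $j$-th term equals
\[
(\delta_j^+-\delta_j^-)(X_j-Y_j)^2+(\mu_{j+1}-\mu_j)(X_j^2-Y_j^2).
\]

\begin{lemma}\label{sign}
For every $n$, $\ \sum_{j=0}^n(\mu_{j+1}-\mu_j)(X_j^2-Y_j^2)\ge0$.
\end{lemma}

\begin{proof}
As $Y_0=0$, the sum equals $(\mu_{n+1}-\mu_n)X_n^2+\sum_{j=1}^n\Theta_jf_j^2$, where
\[
\Theta_j=(\mu_j-\mu_{j-1})(j+d-1)^2\tau_j^2-(\mu_{j+1}-\mu_j)j^2\sigma_j^2 .
\]
The definition of $\mu_j$ gives
\[
\frac{\mu_j-\mu_{j-1}}{\mu_j}=\frac{\g(2j+d-2)}{(j+s+\g-1)(j+s'+\g-1)},\qquad
\frac{\mu_{j+1}-\mu_j}{\mu_j}=\frac{\g(2j+d)}{(j+s)(j+s')} .
\]
Inserting \eqref{st}, we obtain
\[
\Theta_j=\frac{\g\mu_j\,j(j+d-1)}{2j+d-1}\left[\frac{(j+d-1)(j+B-1)}{(j+s+\g-1)(j+s'+\g-1)}-\frac{j(j+A)}{(j+s)(j+s')}\right].
\]
It suffices to show that the bracket is nonnegative.

Suppose $\g<1$. Since $B\ge1$, the first numerator is at least $j(j+A)$. The first denominator is positive and smaller than the second. So the bracket is nonnegative.

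Suppose $\g\ge1$. Put $E_1=(j+\g-1)(j+d-1)$ and $E_0=j(j+s+s')$, so that $E_1\ge E_0$. The two denominators are $E_1+ss'$ and $E_0+ss'$. Since $B\ge\g$ and $A=s+s'-\a\le s+s'$, the bracket is at least
\[
\frac{E_1}{E_1+ss'}-\frac{E_0}{E_0+ss'}\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{key} and Lemma \ref{sign},
\[
0\ge-2N\,Q(v,v)\ge\sum_{j\ge0}(\delta_j^+-\delta_j^-)(X_j-Y_j)^2 .
\]
Since $\delta_j^+>\delta_j^-$, all the coefficients of $g$ vanish. Thus $g=0$, $f$ is constant, and $u$ is a multiple of $U$. So the minimizers are exactly the nonzero elements of $\cM_\a$. By \eqref{norm}, the best constant is
\[
\frac{\|U\|^2}{\|U\|_p^2}=\mu_{0,0}\,\omega(\B)^{1-2/p},\qquad \omega(\B)=\frac{\pi^{N/2}\Gamma(\a+\g)}{\Gamma(\frac N2+\a+\g)} .
\]
This equals $S_{\a,\g}$, because $1-2/p=\g/(\rho+\a+\g)$.

For \eqref{stab} we follow Bianchi and Egnell \cite{BE}. Suppose it fails. Then there are $u_n\notin\cM_\a$, with $\|u_n\|=1$, for which the left side of \eqref{stab} divided by $\operatorname{dist}(u_n,\cM_\a)^2$ tends to $0$. This sequence is minimizing, so $\operatorname{dist}(u_n,\cM_\a)\to0$ by Theorem \ref{sym}(2). Translates of $U$ tend weakly to $0$ when the center goes to infinity. Hence $u_n$ has a nearest point in $\cM_\a$.

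After an isometry and a rescaling, we may write $u_n=U+v_n$, where $v_n\to0$ and $v_n$ is orthogonal to the tangent space of $\cM_\a$ at $U$. That space is spanned by $U,Uz_1,\dots,Uz_N$. So $v_n/U$ has no component in $\cV_{0,0}$ or $\cV_{1,0}$. A Taylor expansion, \eqref{norm} and \eqref{mu10} give
\begin{align*}
\|u_n\|^2-S_{\a,\g}\|u_n\|_p^2&=\|v_n\|^2-(p-1)\mu_{0,0}\int_\X U^{p-2}v_n^2\,dV+o(\|v_n\|^2)\\
&\ge\Big(1-\frac{\mu_{1,0}}{\min\{\mu_{2,0},\mu_{1,1}\}}+o(1)\Big)\|v_n\|^2 .
\end{align*}
The constant in parentheses has a positive limit, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{HSM}}
With the convention $m_{0,0}=1$,
\[
(\la^2+a_j^2)\,m_{0,i}=4m_{0,i+1}+(a_j^2-4i^2)\,m_{0,i}.
\]
For $i\le j-1$ both coefficients are nonnegative. Induction on the number of factors gives $c_i\ge0$ and $c_k=4^k$. The left side of \eqref{hsm} equals $\sum_ic_i\|u\|_{0,i}^2$. This is equivalent to $\|u\|_{0,k}^2$, since $m_{0,i}\le Cm_{0,k}$ for $1\le i\le k$.

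Apply Theorem \ref{main} with $\a=0$ and $\g=i$ to each term. This gives \eqref{hsm} on $\cH_{0,k}$. Every element of $\cM_0$ gives equality in all terms at once. Conversely, equality in the term $i=k$ forces $u\in\cM_0$. Since equality is attained, none of the coefficients $c_iS_{0,i}$ can be increased. The Hardy constant $\prod_ja_j^2$ cannot be increased either, because $0$ lies in the spectrum of $\D$. \qed

\end{document}
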